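\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{tails}{Assumption ``Tails''}
\newtheorem*{traps}{Assumption ``Traps''}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[Sub-ballistic 1D walk among biased conductances]
{Scaling limit of the sub-ballistic 1D walk among biased conductances:
\textit{wells and walls by inclusion--exclusion}}
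\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Berger and Salvi: a random walk on $\bbZ$
among biased i.i.d.\ conductances, with a tail of index $\ga<1$ at $0$ or at
$+\infty$, converges after rescaling to the inverse of an $\ga$-stable
subordinator. We compute the Laplace transform of the first-passage times from a
first-step equation and an inclusion--exclusion formula, and we bound the errors
by fractional moments. The three types of traps (wells, walls and well-and-walls)
are treated together and never have to be located. The argument needs a weaker
assumption than the original one, and it corrects the constant given in the arXiv
version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

A random walk in a one-dimensional random environment can be transient and still
have zero speed, as Solomon \cite{Sol75} discovered. For i.i.d.\ transition
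probabilities, Kesten, Kozlov and Spitzer \cite{KKS75} showed that the passage
times then have a stable limit. Their branching-process method was extended to
Markov environments in \cite{MRZ04}, and Enriquez, Sabot and Zindy \cite{ESZ09}
identified the limit by studying the valleys of the potential.

Biased walks among heavy-tailed conductances are slowed down in a similar way. In
dimension $d\geq2$ their scaling limit is due to Fribergh and Kious \cite{FK18}. In
dimension one, Berger and Salvi found the scaling exponent in \cite{BS17} and the
scaling limit in \cite{BS20}; see \cite{CKS25} for the unbiased and weakly biased
cases. The only proof of the one-dimensional limit known to us is that of
\cite{BS20}. It isolates the deep traps, couples their crossing times with
exponential variables, discards the shallow traps and passes to a Poisson limit.
One range of parameters needs a second version of these steps.

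The proof below uses none of this construction and has no case distinction. In
exchange, it does not provide the description of the walk inside a trap that is
obtained in \cite{BS20}.

\subsection{The setting}

Let $\go=(c_x)_{x\in\bbZ}$ be i.i.d.\ variables in $(0,\infty)$, with law $\bbP$.
Fix $\gl>0$ and give the edge $\{x,x+1\}$ the conductance
$c_x^\gl:=\e^{\gl x}c_x$. Under $P_x^\go$, the walk $(X_n)_{n\geq0}$ starts at $x$
and steps from $y$ to $y+1$ with probability $c_y^\gl/(c_{y-1}^\gl+c_y^\gl)$, and
to $y-1$ otherwise. We write $P^\go:=P_0^\go$. For $i<j$, set
\[
w_{ij}:=\frac{c_i^\gl}{c_j^\gl}=\e^{-\gl(j-i)}\,\frac{c_i}{c_j}\,,
\qquad \rho_x:=w_{x-1,x}\,,\qquad F(t):=\bbP(\rho_0>t)\,.
\]

\subsection{Assumption and main result}

We work under the following hypothesis, which is implied by that of \cite{BS20}
(see Proposition~\ref{prop:traps}).

\begin{tails}
We have $F(t)\sim\psi(t)t^{-\ga}$ as $t\to\infty$, with $\ga\in(0,1)$ and $\psi$
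slowly varying, and the following limits exist in $[0,\infty)$:
\[
p_\infty:=\lim_{t\to\infty}\frac{\bbP(c_0>t)}{F(t)}\,,\qquad
p_0:=\lim_{t\to\infty}\frac{\bbP(1/c_0>t)}{F(t)}\,.
\]
\end{tails}

With the convention $0\cdot\infty=0$, define
\begin{gather*}
V:=\sum_{k\geq1}\frac{\e^{-\gl k}}{c_k}\,,\qquad
W:=\sum_{k\geq1}\e^{-\gl k}c_{-k}\,,\\
q_\infty:=p_\infty\,\e^{-\gl\ga}\,\bbE[c_0^{-\ga}]\,,\qquad
q_0:=p_0\,\e^{-\gl\ga}\,\bbE[c_0^{\ga}]\,,
\end{gather*}
and
\begin{equation}\label{def:kappa}
\kappa:=2^\ga\Big(p_\infty\bbE[V^\ga]+p_0\bbE[W^\ga]
+\frac{1-q_\infty-q_0}{1-\e^{-\gl\ga}}\Big)\,.
\end{equation}
Lemma~\ref{lem:q} shows that $0<\kappa<\infty$. Let $\cS_\ga$ be the subordinator
with $\mathbf E[\e^{-s\cS_\ga(x)}]=\e^{-xs^\ga}$, and let
$\cS_\ga^{-1}(u):=\inf\{x:\cS_\ga(x)>u\}$.

\begin{theorem}\label{thm:main}
Under Assumption ``Tails'', as $n\to\infty$,
\[
\Big(\frac{X_{\lfloor un\rfloor}}{n^\ga/\psi(n)}\Big)_{u\in[0,1]}
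\ \Longrightarrow\
\frac{\sin(\pi\ga)}{\pi\ga\,\kappa}\,\big(\cS_\ga^{-1}(u)\big)_{u\in[0,1]}
\]
in distribution under $\bbP\otimes P^\go$, for the uniform topology on
$\mathbf D([0,1])$.
\end{theorem}

\subsection{The three types of traps and the constant}

The three terms of \eqref{def:kappa} correspond to the traps described in
\cite{BS20}: a large conductance (a \emph{well}), a small conductance (a
\emph{wall}), and a large conductance followed closely by a small one (a
\emph{well-and-wall}). The hypothesis of \cite{BS20} is as follows.

\begin{traps}
We have $\bbP(c_0>t)=L_\infty(t)t^{-\ga_\infty}$ and
$\bbP(1/c_0>t)=L_0(t)t^{-\ga_0}$, with $L_\infty,L_0$ slowly varying,
$\ga_\infty,\ga_0>0$ and $\ga:=\ga_0\wedge\ga_\infty<1$. If $\ga_0=\ga_\infty$,
then $v\mapsto L_\infty(\e^v)$ and $v\mapsto L_0(\e^v)$ are regularly varying, with
indices different from $-1$. If in addition $\bbE[c_0^\ga+c_0^{-\ga}]<\infty$, then
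$L_0/L_\infty$ has a limit in $[0,\infty]$.
\end{traps}

The last condition is imposed in \cite[Prop.~1.4]{BS20}, where it is needed to
define the limiting constant.

\begin{proposition}\label{prop:traps}
Assumption ``Traps'' implies Assumption ``Tails''. Moreover:
\begin{itemize}
\item[(i)] If $\bbE[c_0^\ga]<\infty$ or $\bbE[c_0^{-\ga}]<\infty$, then
$q_\infty+q_0=1$ and $\kappa=\bbE[\zeta^\ga]$, where
\[
\zeta:=2\big(1+B\,\bar c_0V+(1-B)\,W/\bar c_{-1}\big)\,.
\]
The variables $B,\bar c_0,\bar c_{-1},V,W$ are independent, and $B$ is Bernoulli
with parameter $q_\infty$. The laws of $\bar c_0$ (used if $q_\infty>0$) and of
$\bar c_{-1}$ (used if $q_0>0$) are proportional to
$c^{-\ga}\,\bbP(c_0\in\mathrm dc)$ and $c^{\ga}\,\bbP(c_0\in\mathrm dc)$
respectively.
\item[(ii)] If $\bbE[c_0^\ga]=\bbE[c_0^{-\ga}]=\infty$, then
$\kappa=2^\ga/(1-\e^{-\gl\ga})$.
\end{itemize}
\end{proposition}

Theorem~\ref{thm:main} and Proposition~\ref{prop:traps} together give
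\cite[Thm.~1.2]{BS20} in all its cases, with the constant corrected as follows.

\begin{rem}
We refer throughout to the arXiv version of \cite{BS20} (April 2019); we have not
compared it with the journal text.

In case (ii), that version has $\zeta=2$, that is, $\kappa=2^\ga$. By
Theorem~\ref{thm:main} this value cannot be right. Pairs at every distance
contribute, since $\bbP(w_{0,k+1}>t)\sim\e^{-\gl\ga k}F(t)$ for each $k\geq0$. These
are the ``$k$-distant traps'' of \cite{BS20}, but the sum over $k$ is missing from
the Poisson intensity in \cite[\S8.6]{BS20}.

The other differences are misprints. In \cite[(7.2)]{BS20}, the weights
$\e^{-\gl(j+1)}$ should be $\e^{-\gl j}$ in $V$ and $\e^{-\gl(j-1)}$ in $W$. When
both moments are finite, the parameter printed for $B$ is $q_0$ instead of
$q_\infty$. Finally, the prefactor $\e^{\gl\ga}$ in the explicit formula for $\psi$
should be $\e^{-\gl\ga}$.
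\end{rem}

\subsection{Organization of the paper and outline of the proof}

Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to a statement on
first-passage times, Theorem~\ref{thm:passage}. This reduction follows
\cite[\S2]{BS20}. We then proceed in three parts, and we assemble them in
Section~\ref{sec:conclusion}.

\begin{description}
\item[Part 1] Section~\ref{sec:block}. The generating function of the number of left
steps made while crossing a block is close to $1/(1+\gep R)$, where $R$ is the sum
of the $w_{ij}$ in the block. The sums $R$ of disjoint blocks are independent.

\item[Part 2] Section~\ref{sec:incl}. View $(w_{ij})$ as a matrix. Its large entries
in a block essentially lie in one row or in one column. Counting rows, plus columns,
minus entries gives the mean of $1/(1+\gep R)$ in terms of one explicit function
$\phi(\gep)$.

\item[Part 3] Section~\ref{sec:phi}. We find the asymptotics of $\phi$ by dominated
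convergence. The dominating variable is built from geometric means of two
independent factors. It therefore has moments beyond $\ga$, whether or not
$\bbE[c_0^{\pm\ga}]$ is finite.
\end{description}

Proposition~\ref{prop:traps} is proved in the Appendix.

Several of these tools are classical. The identity of Part~1 is a discrete
Feynman--Kac equation, and iterating it is the idea behind Kac's moment formula
\cite{FP99}. Laplace transforms of passage times were used in random media in
\cite{KT97} and \cite{ESZ09}, among others. The weights $w_{ij}$ are the variables
$\rho_x^{(k)}$ of \cite{BS20}. Comparison with independent blocks is a standard route
to stable limits, see \cite{JK89,BJMW11}, and Part~3 adapts the proof of Breiman's
lemma \cite{Bre65}.

\section{Preliminaries: from first-passage times to the walk}\label{sec:prelim}

Assumption ``Tails'' is in force until the Appendix. We fix
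$\gamma\in(\frac45\ga,\ga)$ and set
\[
h(x):=\frac{x}{1+x}\,,\qquad f_n:=\frac1{F(n)}\sim\frac{n^\ga}{\psi(n)}\,,\qquad
A:=\frac{\pi\ga}{\sin(\pi\ga)}\,.
\]
The functions $h$ and $x\mapsto x^\gamma$ are increasing and subadditive on
$[0,\infty)$, and $h(x)\leq 1\wedge x\leq x^\gamma$. The letter $C$ denotes finite
constants that may change from line to line.

By assumption, $c_0$ and $1/c_0$ have moments of every order in $(0,\ga)$. Hence
\begin{equation}\label{moments}
\begin{aligned}
\bbE[w_{ij}^\gamma]&\leq C\e^{-\gl\gamma(j-i)}\,,\\
\bbE[(w_{ij}w_{kl})^\gamma]&\leq C\e^{-\gl\gamma(j-i)}\e^{-\gl\gamma(l-k)}
\qquad\text{if $i\neq k$ and $j\neq l$.}
\end{aligned}
\end{equation}
Indeed, in the second line each conductance appears in $c_ic_k/(c_jc_l)$ with
exponent $-1$, $0$ or $1$. Taking moments of order $\gamma$ also shows that,
$\bbP$-a.s., $V$ and $W$ are finite and $c_x^\gl\to0$ as $x\to-\infty$.

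\begin{lemma}\label{lem:q}
We have $q_\infty+q_0\leq1$ and $2^\ga\leq\kappa\leq2^\ga/(1-\e^{-\gl\ga})$.
\end{lemma}

\begin{proof}
For $t>L^2$, the events $\{\rho_0>t,\,c_0\geq1/L\}$ and
$\{\rho_0>t,\,c_{-1}\leq L\}$ are disjoint. Moreover
\[
\frac{\bbP(\rho_0>t\mid c_0)}{F(t)}\to p_\infty\e^{-\gl\ga}c_0^{-\ga}\,,\qquad
\frac{\bbP(\rho_0>t\mid c_{-1})}{F(t)}\to p_0\,\e^{-\gl\ga}c_{-1}^{\ga}\,.
\]
Apply Fatou's lemma and let $L\to\infty$ to get $q_\infty+q_0\leq1$. Next, $V^\ga$
lies between $\e^{-\gl\ga}c_1^{-\ga}$ and $\sum_k\e^{-\gl\ga k}c_k^{-\ga}$, so
$q_\infty\leq p_\infty\bbE[V^\ga]\leq q_\infty/(1-\e^{-\gl\ga})$. The same holds for
$q_0$ and $p_0\bbE[W^\ga]$, and the bounds on $\kappa$ follow.
\end{proof}

Let $T_x:=\inf\{k\geq0:X_k=x\}$. For $i<x<j$, the gambler's ruin formula reads
\[
P_x^\go(T_i<T_j)=\sum_{k=x}^{j-1}\frac1{c_k^\gl}\Big/\sum_{k=i}^{j-1}\frac1{c_k^\gl}\,.
\]
Letting $i\to-\infty$ shows that $T_j<\infty$ a.s. Keeping only $k=i$ in the
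denominator and letting $j\to\infty$ gives
\begin{equation}\label{back}
P_x^\go(T_i<\infty)\leq\sum_{k\geq x}w_{ik}\,.
\end{equation}

\begin{theorem}\label{thm:passage}
Under $\bbP\otimes P^\go$, the finite-dimensional distributions of
$(T_{\lfloor xf_n\rfloor}/n)_{x\geq0}$ converge to those of
$(\cS_\ga(A\kappa x))_{x\geq0}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_k:=\max_{j\leq k}X_j$, and set $Y_n(u):=(M_{\lfloor un\rfloor}+1)/f_n$ and
$Y(u):=\cS_\ga^{-1}(u)/(A\kappa)$. Since $\cS_\ga$ is strictly increasing, $Y$ is
continuous, and for $x>0$
\[
\{Y_n(u)\leq x\}=\{T_{\lfloor xf_n\rfloor}>un\}\,,\qquad
\{Y(u)\leq x\}=\{\cS_\ga(A\kappa x)\geq u\}\,.
\]
As $\cS_\ga(A\kappa x)$ has no atoms, Theorem~\ref{thm:passage} shows that
$Y_n\Rightarrow Y$ in the sense of finite-dimensional distributions.

The convergence also holds in the uniform topology, by monotonicity. Indeed, the
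uniform distance from $Y_n$ to its linear interpolation on the grid
$\{0,\frac1r,\dots,1\}$ is at most the largest increment of $Y_n$ on that grid. This
converges in law to the largest increment of $Y$, which tends to $0$ as
$r\to\infty$.

It remains to replace $M$ by $X$. Let $\ell:=\lceil(\log n)^2\rceil=o(f_n)$. If
$M_k-X_k\geq\ell$ for some $k\leq n$, then for some $0\leq x\leq n$ the walk visits
$x-\ell$ after time $T_x$. By \eqref{back} and \eqref{moments}, this has probability
at most
\[
(n+1)\,\bbE\Big[1\wedge\sum_{k\geq\ell}w_{0k}\Big]
\leq C(n+1)\,\e^{-\gl\gamma\ell}\longrightarrow0\,.\qedhere
\]
\end{proof}

\section{Crossing time of a block}\label{sec:block}

A \emph{block} is an integer interval $I=[a,b)$, of length $|I|=b-a\geq1$. Let $N_b$
be the number of left steps made before $T_b$, so that $T_b=|I|+2N_b$ under
$P_a^\go$. For $\gep\in(0,1)$, set
\[
G_I(\gep):=E_a^\go\big[(1-\gep)^{N_b}\big]\,,\qquad
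R_I:=\sum_{a\leq i<j<b}w_{ij}\,.
\]

\begin{proposition}\label{prop:block}
For every block $I$ and every $\gep\in(0,1)$,
\[
\bbE\,\Big|G_I(\gep)-\frac1{1+\gep R_I}\Big|
\leq C\big(\gep^\gamma+|I|^2\gep^{2\gamma}\big)\,.
\]
\end{proposition}

\begin{proof}
For $x\leq b$ let $g_x:=E_x^\go[(1-\gep)^{N_b}]\in[0,1]$, so that $g_a=G_I(\gep)$ and
$g_b=1$. For $x<b$, conditioning on the first step gives
$(c_{x-1}^\gl+c_x^\gl)g_x=c_x^\gl g_{x+1}+(1-\gep)c_{x-1}^\gl g_{x-1}$, that is,
\[
c_x^\gl(g_{x+1}-g_x)-c_{x-1}^\gl(g_x-g_{x-1})=\gep\,c_{x-1}^\gl g_{x-1}\,.
\]
Sum over $x\leq j$. There is no boundary term at $-\infty$, because $c_x^\gl\to0$
there. We obtain
\begin{equation}\label{kac}
g_{j+1}-g_j=\gep\sum_{i<j}w_{ij}\,g_i\qquad\text{for all } j<b\,.
\end{equation}
Now sum \eqref{kac} over $j\in I$ and subtract $\gep R_Ig_a$:
\[
1-(1+\gep R_I)g_a=\gep\sum_{i<a\leq j<b}w_{ij}\,g_i
+\gep\sum_{a\leq i<j<b}w_{ij}\,(g_i-g_a)\,.
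\]
By \eqref{kac} again, $0\leq g_i-g_a\leq\gep\sum_{a\leq l<i}\sum_{k<l}w_{kl}$ for
$i\in I$. Therefore
\[
0\leq\frac1{1+\gep R_I}-g_a\leq\gep\sum_{i<a\leq j}w_{ij}
+\gep^2\sum_{\substack{k<l<i<j\\ l,\,i\in I}}w_{kl}\,w_{ij}\,.
\]
The middle expression is at most $1$, so it is bounded by the sum of the
$\gamma$-th powers of the terms on the right. Taking expectations and using
\eqref{moments} concludes the proof.
\end{proof}

\section{Reduction to one row and one column}\label{sec:incl}

We now compute $\bbE[1/(1+\gep R_I)]=1-\bbE[h(\gep R_I)]$. Row $0$ of the matrix
$(w_{ij})_{i<j}$ sums to $c_0V$, and column $0$ sums to $W/c_0$. Define
\begin{equation}\label{def:phi}
\phi(\gep):=\bbE\big[h(\gep c_0V)\big]+\bbE\big[h(\gep W/c_0)\big]
-\sum_{k\geq1}\bbE\big[h(\gep w_{0k})\big]\,.
\end{equation}
The series converges by \eqref{moments}.

\begin{proposition}\label{prop:incl}
For every block $I$ and every $\gep\in(0,1)$,
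\[
\Big|\,\bbE\big[h(\gep R_I)\big]-|I|\,\phi(\gep)\Big|
\leq C\big(\gep^\gamma+|I|^4\gep^{2\gamma}\big)\,.
\]
\end{proposition}

\begin{proof}
Let $\mathbf e$ be a standard exponential variable independent of $\go$. Given $\go$
and $\mathbf e$, mark the pairs $i<j$ of $I$ independently, each with probability
$1-\exp(-\mathbf e\,\gep w_{ij})$. Given $\go$ alone, a set $\mathcal A$ of pairs
then contains a mark with probability $h(\gep\sum_{(i,j)\in\mathcal A}w_{ij})$. Two
distinct pairs $(i,j)$ and $(k,l)$ are both marked with probability at most
$1\wedge2\gep^2w_{ij}w_{kl}$.

Call a row or a column marked if it contains a mark, and set
\[
\chi:=\mathbf 1_{\{\text{there is a mark}\}}-\#\{\text{marked rows}\}
-\#\{\text{marked columns}\}+\#\{\text{marks}\}\,.
\]
We always have $|\chi|\leq|I|^2$. If all the marks lie in one row, or all lie in one
column, then $\chi=0$. Otherwise there are two marks $(i,j)$ and $(k,l)$ with
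$i\neq k$ and $j\neq l$. By \eqref{moments} and a union bound, this has total
probability at most $C|I|^2\gep^{2\gamma}$. So the mean of $\chi$ is at most
$C|I|^4\gep^{2\gamma}$ in absolute value. On the other hand, this mean equals
\[
\bbE\Big[h(\gep R_I)
-\sum_{i\in I}h\Big(\gep\!\sum_{j\in I,\,j>i}\!w_{ij}\Big)
-\sum_{j\in I}h\Big(\gep\!\sum_{i\in I,\,i<j}\!w_{ij}\Big)
+\sum_{i\in I}\sum_{j\in I,\,j>i}h(\gep w_{ij})\Big]\,.
\]
Remove the restrictions $j\in I$ and $i\in I$ from the three inner sums. By
stationarity, the expression becomes $\bbE[h(\gep R_I)]-|I|\phi(\gep)$. Only pairs
that straddle an endpoint of $I$ have been added. By subadditivity of $h$, each of
the three terms has thus changed by at most
$\sum_{i<0\leq j}\bbE[h(\gep w_{ij})]\leq C\gep^\gamma$.
\end{proof}

\section{Asymptotics of $\phi$}\label{sec:phi}

\begin{proposition}\label{prop:phi}
As $\gep\downarrow0$, we have $\phi(\gep)/F(1/\gep)\to2^{-\ga}A\kappa$.
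\end{proposition}

\begin{proof}
\emph{Step 1: one variable.} Fix $0<\gd<\ga\wedge(1-\ga)$ and let
$\beta(v):=v^{\ga-\gd}+v^{\ga+\gd}$. Potter's bound \cite[Thm.~1.5.6]{BGT89} gives
\[
F(t/v)\leq C\beta(v)F(t)\qquad\text{for all } t\geq1,\ v>0\,.
\]
(For $v>t$, use $F(t/v)\leq1\leq Ct^{\ga+\gd}F(t)$.) Let $Z$ be a positive variable
with $\bbP(Z>t)/F(t)\to p\in[0,\infty)$, and set
\[
H_Z(s):=\bbE[h(sZ)]=\int_0^\infty\bbP(Z>u/s)\,\frac{\mathrm du}{(1+u)^2}\,.
\]
We have $\bbP(Z>\cdot\,)\leq CF$ and $\beta(v/u)\leq\beta(v)\beta(1/u)$. The function
$\beta(1/u)(1+u)^{-2}$ is integrable, and
$\int_0^\infty u^{-\ga}(1+u)^{-2}\dd u=A$. Hence, by dominated convergence, for all
$v>0$,
\begin{equation}\label{abel}
\sup_{\gep\leq1}\frac{H_Z(\gep v)}{F(1/\gep)}\leq C\beta(v)\,,\qquad
\lim_{\gep\downarrow0}\frac{H_Z(\gep v)}{F(1/\gep)}=A\,p\,v^\ga\,.
\end{equation}
Let $\Sigma(\gep)$ be the series in \eqref{def:phi}. Since $w_{0k}$ has the law of
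$\e^{-\gl(k-1)}\rho_0$, applying \eqref{abel} to $Z=\rho_0$ gives
\begin{equation}\label{entries}
\frac{\Sigma(\gep)}{F(1/\gep)}\longrightarrow\frac A{1-\e^{-\gl\ga}}\,.
\end{equation}

\emph{Step 2: comparing a row with its entries.} Let $v_k:=\e^{-\gl k}/c_k$ for
$k\geq1$, so that $w_{0k}=c_0v_k$ and $V=\sum_kv_k$. Write $H:=H_{c_0}$. Integrating
over $c_0$ first,
\[
\Sigma(\gep)-\bbE[h(\gep c_0V)]=\bbE[D_\gep]\,,\qquad
D_\gep:=\sum_{k\geq1}H(\gep v_k)-H(\gep V)\,.
\]
As $H$ is subadditive, $D_\gep\geq0$. As $H$ is increasing, $H(\gep V)$ is at least
the largest term of the series. Pairing each of the other terms with the largest one
gives
\[
D_\gep\leq\sum_{k<l}H\big(\gep(v_k\wedge v_l)\big)
\leq CF(1/\gep)\sum_{k<l}\beta\big(\sqrt{v_kv_l}\,\big)\,.
\]
The last sum has finite mean, because $v_k$ and $v_l$ are independent and
$(\ga+\gd)/2<\ga$.

Next, $\sum_kv_k^{\ga-\gd}$ has finite mean, so $\sum_k\beta(v_k)<\infty$ a.s. Thus
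\eqref{abel} shows that $D_\gep/F(1/\gep)\to Ap_\infty(\sum_kv_k^\ga-V^\ga)$ a.s. By
dominated convergence and Lemma~\ref{lem:q},
\begin{equation}\label{rows}
\frac{\Sigma(\gep)-\bbE[h(\gep c_0V)]}{F(1/\gep)}\longrightarrow
A\Big(\frac{q_\infty}{1-\e^{-\gl\ga}}-p_\infty\bbE[V^\ga]\Big)\,.
\end{equation}
Since $w_{-k,0}$ has the law of $w_{0k}$, the same argument applies with
$H=H_{1/c_0}$ and $v_k=\e^{-\gl k}c_{-k}$. It gives
\begin{equation}\label{columns}
\frac{\Sigma(\gep)-\bbE[h(\gep W/c_0)]}{F(1/\gep)}\longrightarrow
A\Big(\frac{q_0}{1-\e^{-\gl\ga}}-p_0\bbE[W^\ga]\Big)\,.
\end{equation}
Subtracting \eqref{rows} and \eqref{columns} from \eqref{entries} proves the
proposition.
\end{proof}

\section{End of the proof of Theorem~\ref{thm:passage}}\label{sec:conclusion}

Fix $0=x_0<x_1<\dots<x_r$ and $s_1,\dots,s_r>0$. Set $n_l:=\lfloor x_lf_n\rfloor$ and
$\gep_l:=1-\e^{-2s_l/n}\sim2s_l/n$. Cut each interval $[n_{l-1},n_l)$ into blocks of
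length $m:=\lceil n^{\gamma/4}\rceil$, the last one being possibly shorter, and put
$\gep_I:=\gep_l$ for these blocks. By the strong Markov property,
\begin{equation}\label{laplace}
E^\go\Big[\exp\Big(-\sum_{l=1}^r\frac{s_l}{n}\,(T_{n_l}-T_{n_{l-1}})\Big)\Big]
=\e^{-\sum_ls_l(n_l-n_{l-1})/n}\prod_IG_I(\gep_I)\,.
\end{equation}
The deterministic prefactor tends to $1$, because $f_n=o(n)$.

There are $O(f_n/m)$ blocks. For each of them, the errors in
Propositions~\ref{prop:block} and~\ref{prop:incl} are $O(n^{-\gamma})$. The sum of
all the errors is therefore $O(f_nn^{-5\gamma/4})$, which tends to $0$ because
$\gamma>\frac45\ga$.

Let $y_I:=\bbE[h(\gep_IR_I)]$. The variables $R_I$ are independent, and
$|\prod a_I-\prod b_I|\leq\sum|a_I-b_I|$ for numbers in $[0,1]$.
Proposition~\ref{prop:block} thus gives
\[
\bbE\Big[\prod_IG_I(\gep_I)\Big]=\prod_I(1-y_I)+o(1)\,.
\]
By \eqref{moments}, $\max_Iy_I=O(mn^{-\gamma})\to0$. By Propositions~\ref{prop:incl}
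and~\ref{prop:phi}, and since $f_nF(1/\gep_l)\to(2s_l)^\ga$,
\[
\sum_Iy_I=\sum_{l=1}^r(n_l-n_{l-1})\,\phi(\gep_l)+o(1)
\longrightarrow A\kappa\sum_{l=1}^r(x_l-x_{l-1})\,s_l^\ga\,.
\]
Hence the $\bbP$-mean of \eqref{laplace} converges to
$\exp\big(-A\kappa\sum_l(x_l-x_{l-1})s_l^\ga\big)$. This is the joint Laplace
transform of the increments of $x\mapsto\cS_\ga(A\kappa x)$, and
Theorem~\ref{thm:passage} follows. \qed

\appendix

\section{The tail of $\rho_0$: proof of Proposition~\ref{prop:traps}}

We use two classical facts on the product of the independent variables $c_{-1}$ and
$1/c_0$. They are also quoted without proof in \cite{BS20}, where they define the
normalization $\psi$. Under Assumption ``Traps'':
\begin{itemize}
\item[(a)] $F$ is regularly varying with index $-\ga$ (Embrechts and Goldie
\cite{EG80}).
\item[(b)] If $\bbE[c_0^\ga]<\infty$ or $\bbE[c_0^{-\ga}]<\infty$, then
\[
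F(t)\sim\e^{-\gl\ga}\Big(\bbE[c_0^{-\ga}]\,\bbP(c_0>t)
+\bbE[c_0^\ga]\,\bbP(1/c_0>t)\Big)\,,
\]
where a term with an infinite expectation is omitted (Breiman \cite{Bre65} if
$\ga_0\neq\ga_\infty$, and Cline \cite[Cor.~5]{Cli86} if $\ga_0=\ga_\infty$).
\end{itemize}

We first check that $\bbE[c_0^{-\ga}]=\infty$ implies $p_\infty=0$. If
$\ga_\infty>\ga$, this follows from (a). If $\ga_\infty=\ga$, conditioning on $c_0$
and using Fatou's lemma gives
\[
\liminf_{t\to\infty}\frac{F(t)}{\bbP(c_{-1}>t)}\geq\e^{-\gl\ga}\,\bbE[c_0^{-\ga}]=\infty\,.
\]
In the same way, $\bbE[c_0^\ga]=\infty$ implies $p_0=0$. In case (ii), Assumption
``Tails'' therefore holds with $p_\infty=p_0=0$, and \eqref{def:kappa} gives the
stated value of $\kappa$.

In case (i), these two implications and (b) show that $p_\infty$ and $p_0$ exist and
that $q_\infty+q_0=1$. When $\ga_0=\ga_\infty$ and both moments are finite, this uses
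the limit of $L_0/L_\infty$. Finally, write
\[
V=\e^{-\gl}c_1^{-1}\,(1+c_1V')\,,\qquad W=\e^{-\gl}c_{-1}\,(1+W'/c_{-1})\,,
\]
where $V'$ and $W'$ are copies of $V$ and $W$, independent of $c_1$ and $c_{-1}$.
Then
\[
p_\infty\bbE[V^\ga]=q_\infty\,\bbE\big[(1+\bar c_0V)^\ga\big]\,,\qquad
p_0\bbE[W^\ga]=q_0\,\bbE\big[(1+W/\bar c_{-1})^\ga\big]\,,
\]
and \eqref{def:kappa} becomes $\kappa=\bbE[\zeta^\ga]$. \qed

\end{document}
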